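\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Dobrowolski's Bound over Abelian Extensions via Congruence Graphs}
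\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the relative Dobrowolski theorem of Amoroso and Zannier holds uniformly in the base field. If $K$ has degree $d$, then a number of degree $D$ over $K^{\ab}$ has height either zero or at least $D^{-1}(200d^2\log 3D)^{-3d-1}$. For $D=1$ we improve the known bound $3^{-d^2-2d-6}$ to $2^{-d-14}/d$. In the appendix, a sieve for shifted primes lowers the exponent of $\log D$ over $\Q^{\ab}$ from $4$ to $3.82$.
\end{abstract}

\maketitle

\section{Introduction}

Dobrowolski \cite{Dob79} showed that a nonzero algebraic number of large degree $D$, other than a root of unity, has height at least $cD^{-1}(\log\log D/\log D)^3$. His proof rests on the fact that the set $Z$ of its conjugates is congruent modulo $p$ to the set $Z^p$ of their $p$-th powers. If we join congruent sets by an edge, we get the star on the left.

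\begin{center}
\begin{tikzpicture}[every node/.style={font=\small}]
\begin{scope}
  \foreach \a in {0,45,...,315}{\draw[thick] (0,0)--(\a:1); \fill (\a:1) circle (1.5pt);}
  \fill (0,0) circle (3.5pt);
  \node at (0,-1.45) {unramified primes};
\end{scope}
\begin{scope}[shift={(4.5,0)}]
  \foreach \a in {0,60,...,300}{\foreach \b in {-13,0,13}{
    \draw[gray] (0,0)--({\a+\b}:1); \fill ({\a+\b}:1) circle (1.2pt);}}
  \fill (0,0) circle (4.5pt);
  \node at (0,-1.45) {mildly ramified primes};
\end{scope}
\begin{scope}[shift={(9,0)}]
  \foreach \a in {0,60,...,300}{\foreach \b in {60,120,180}{\draw[thick] (\a:1)--({\a+\b}:1);}
    \fill (\a:1) circle (2pt);}
  \node at (0,-1.45) {one highly ramified prime};
\end{scope}
\end{tikzpicture}
\end{center}

Now let $K$ be a number field of degree $d$, and let $D$ denote the degree over the maximal abelian extension $K^{\ab}$. Amoroso and Zannier \cite{AZ00} proved a bound of the same shape, with exponent $13$. Amoroso and Delsinne \cite{AD07} sharpened it to
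\[
h(\alpha)\ge \frac{c(K)}{D}\,\frac{(\log\log 5D)^3}{(\log 2D)^4}.
\]
In both results the constant depends on the discriminant of $K$. Can this dependence be removed? For $D=1$, Amoroso and Zannier \cite{AZ10} showed that it can, by proving $h(\alpha)\ge 3^{-d^2-2d-6}$. To our knowledge, no uniform bound of Dobrowolski's strength was known for general $D$. We obtain one by adding the other two graphs in the picture.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $d$. Let $\alpha$ be a nonzero algebraic number which is not a root of unity, and put $D=[K^{\ab}(\alpha):K^{\ab}]$.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $h(\alpha)\ge D^{-1}(200\,d^2\log 3D)^{-3d-1}$.
\item If $D=1$, then $h(\alpha)\ge 2^{-d-14}/d$.
\item If $K=\Q$, then $h(\alpha)\ge c\,D^{-1}(\log 3D)^{-3.82}$ for an absolute constant $c>0$.
\end{enumerate}
\end{theorem}

We call (a) the ``uniform theorem'' and (b) the ``degree one theorem''. They are proved in the main text, and (c) is proved in the appendix. The numbers $2^{1/n}$ show that the factor $D^{-1}$ is optimal and that some dependence on $d$ is necessary.

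If $\alpha$ has degree $n$ over $\Q$ and $K\subseteq L\subseteq\Q(\alpha)$ with $L/K$ abelian, then $D\le n/[L:\Q]$. So (a) has the following consequence for the Mahler measure $M(\alpha)=e^{nh(\alpha)}$.

\begin{corollary}
In this situation, $\log M(\alpha)\ge [L:\Q]\,(200\,d^2\log 3n)^{-3d-1}$.
\end{corollary}

For example, $\log M(\alpha)\ge1$ as soon as $\Q(\alpha)$ contains an abelian extension of degree at least $(800\log 3n)^7$ of some quadratic field, no matter which.

\head{Notation and conventions}
We write $h$ for the absolute logarithmic Weil height. The letter $v$ denotes a place of a number field $F$ containing all the numbers under discussion. The absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[F_v:\Q_v]/[F:\Q]$. For finite $v$, put
\[
\lambda_v(x,y)=-\log\frac{|x-y|_v}{\max(1,|x|_v)\max(1,|y|_v)}\in[0,\infty].
\]
For finite multisets $Z,Z'$, put
\[
\lambda_v(Z,Z')=\sum_{x\in Z,\,y\in Z'}\lambda_v(x,y),\qquad \langle Z,Z'\rangle=\sum_{v\nmid\infty}n_v\lambda_v(Z,Z').
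\]
The multiset of $q$-th powers of the elements of $Z$ is denoted by $Z^q$. We say that $Z$ is \emph{defined over} $L$ if $P_Z=\prod_{x\in Z}(X-x)$ lies in $L[X]$. In that case, for an automorphism $\tau$ of $L$, we let $\tau Z$ be the multiset of zeros of $\tau P_Z$.

For a prime $\fp$ of $K$, we write $p$ for its residue characteristic, $q$ for its norm, and $\pi\in K$ for a uniformizer. For $v\mid\fp$ we put $t_v=-\log|\pi|_v$, so that
\begin{equation}\label{eq:mass}
\sum_{v\mid\fp}n_vt_v=\frac{\log q}{d}.
\end{equation}

All our lower bounds come from the following form of the determinant argument of Cantor and Straus \cite{CS82}.

\begin{lemma}\label{lem:det}
Let $Z_1,\dots,Z_n$ be pairwise disjoint sets of $D$ algebraic numbers each, and suppose that all elements of $Z_i$ have height $h_i$. Give $Z_i$ a positive integer weight $m_i$, and put $W=\sum m_i$. Then
\[
\frac1D\sum_{i<j}m_im_j\langle Z_i,Z_j\rangle\le\frac12\Big(\sum_i m_i^2\Big)\log(DW)+DW\sum_i m_ih_i .
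\]
\end{lemma}

\begin{proof}
Put $N=DW$, and $m_x=m_i$ for $x\in Z_i$. Consider the $N\times N$ matrix with columns $\big(\binom kj x^{k-j}\big)_{0\le k<N}$, for $x\in\bigcup Z_i$ and $0\le j<m_x$. Its determinant is the confluent Vandermonde determinant $\Delta=\pm\prod(x-y)^{m_xm_y}\neq0$, where the product runs over unordered pairs of distinct points.

At an archimedean place, the column $(x,j)$ has length at most $N^{j+1/2}\max(1,|x|_v)^N$. Hadamard's inequality gives
\[
\log|\Delta|_v\le\tfrac12\sum_x m_x^2\log N+N\sum_x m_x\log^+|x|_v .
\]
At a finite place, the definition and nonnegativity of $\lambda_v$ give
\[
\log|\Delta|_v\le-\sum_{i<j}m_im_j\lambda_v(Z_i,Z_j)+N\sum_x m_x\log^+|x|_v .
\]
Apply the product formula and divide by $D$.
\end{proof}

\section{Conceptual remarks}

This section compares our argument with the earlier ones. Nothing in it is needed for the proofs.

Let $Z$ be the set of conjugates of $\alpha$ over $K^{\ab}$, and let $L/K$ be its field of definition. To use Lemma~\ref{lem:det}, one has to do two things.
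\begin{enumerate}[label=(\Roman*)]
\item Find many congruences among the sets $(\tau Z)^q$, for $\tau\in\Gal(L/K)$.
\item Show that the sets involved are disjoint.
\end{enumerate}

\head{Three kinds of primes}
The idea of using inertia in place of Frobenius at a ramified prime goes back to Amoroso and Dvornicich \cite{AD00}. Sorting the primes by the size of their ramification index $e$ in $L/K$ is the strategy of \cite{AZ00,AD07}. Take a threshold $R$ of size roughly $\log D$. Any one of the following supplies enough congruences: $R^2$ unramified primes, about $R^2E$ primes with $2\le e\le E$, or a single prime with $e\ge R$. These are the three graphs in the picture.

\head{Removing the discriminant}
The earlier proofs for general $D$ use primes of degree one, and the size of the first such primes cannot be bounded in terms of $d$. A uniform proof must accept arbitrary residue degrees. For (I) this is a matter of local class field theory, as in \cite{AZ10}. The difficulty lies in (II), since inertia may simply multiply $Z$ by a $p$-power root of unity. For $D=1$ one can escape by passing to a number of the form $\sigma\alpha/\alpha^a$, as in \cite{Hab13,ADZ14}. For general $D$ this may square the degree.

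We apply the case $D=1$ to the product of the elements of $Z$ instead. Either this already proves the theorem, or the product can be normalized to be $1$. Then only $D$-th roots of unity can cause trouble, and it suffices to avoid the few primes dividing $D$.

\head{Primes of small mass}
A congruence at $\fp$ contributes only $(\log q)/d$ to the product formula, which may be less than the archimedean loss $\log2$. One can amplify the congruence by taking $p$-th powers, but this is expensive. Habegger \cite{Hab13} removed such a loss by equidistribution. We use a finite version of that idea, namely a determinant in the powers of a single number, in the spirit of \cite{MW94}.

\head{Divisors of $p-1$}
The exponent $4$ is forced by one situation: nearly all primes up to about $R^3$ are ramified, with $e$ slightly smaller than $R$. Over $\Q$, a tame ramification index divides $p-1$. We can therefore exclude this situation in advance, by using only primes for which $p-1$ has no divisor of that size.

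\head{What remains open}
We do not reach Dobrowolski's exponent $3$ (see Remark~\ref{rmk:safe}), nor the conjectural bound $c(K)/D$. We also do not obtain a bound which is polynomial in $1/d$ for every $K$. For $D=1$ we do obtain one when $K$ has a prime of norm $d^{O(1)}$ (Proposition~\ref{prop:one}).

\section{An unramified toy example}

We begin with the star on the left of the picture, which is Dobrowolski's argument with a Frobenius twist. In this section and the next, $L/K$ is a finite abelian extension, and $Z$ is a set of $D$ numbers defined over $L$.

Let $v$ be a finite place. A \emph{$v$-equation} of a multiset $\{x_1,\dots,x_D\}$ is a binary form
\[
G=\prod_i(b_iX-a_iY),\qquad x_i=a_i/b_i,\quad \max(|a_i|_v,|b_i|_v)=1 .
\]
Let $\sO\subseteq L$ be the valuation ring of $v$ in $L$. Homogenize $P_Z$ and divide it by a coefficient of largest absolute value. By Gauss's lemma, the result is a $v$-equation $G\in\sO[X,Y]$ of $Z$. If $\tau$ lies in the decomposition group, then $\tau G$ is a $v$-equation of $\tau Z$.

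\begin{lemma}\label{lem:res}
Let $v\mid\fp$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If two multisets $Z_1,Z_2$ of size $D$ have $v$-equations which are congruent modulo $\rho$, then $\lambda_v(Z_1,Z_2)\ge-D\log|\rho|_v$.
\item If $\sum c_jX^jY^{D-j}$ is a $v$-equation of $Z_1$, then $Z_1^q$ has a $v$-equation congruent to $\sum c_j^qX^jY^{D-j}$ modulo $\pi$.
\item If $\fp$ is unramified in $L$, with Frobenius element $\phi$, then $\lambda_v(Z^q,\phi Z)\ge Dt_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the equations be $G_1=\prod(b_iX-a_iY)$ and $G_2$. Then $\lambda_v(Z_1,Z_2)=-\sum_i\log|G_2(a_i,b_i)|_v$, and $G_2(a_i,b_i)\equiv G_1(a_i,b_i)=0$ modulo $\rho$.

(b) Take the form $\prod(b_i^qX-a_i^qY)$. The $q$-th power map is a ring homomorphism modulo $p$, hence modulo $\pi$.

(c) As $L/K$ is abelian, $\phi$ does not depend on $v$, and $\phi c\equiv c^q$ modulo $\pi$ for all $c\in\sO$. Now combine (a) and (b).
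\end{proof}

\begin{theorem}\label{thm:star}
Suppose that all elements of $Z$ have the same height $h>0$. Let $R\ge2$ be an integer, and let $\ell,Q>0$ with $R\ell\ge4\log(2DR^2)$. Suppose that $K$ has $R^2$ primes which are unramified in $L$ and whose norms $q$ are distinct. Suppose also that, for each of them, $d\ell\le\log q\le\log Q$ and $x\mapsto x^q$ is injective on $Z$. Then
\[
h\ge\frac{\ell}{8DRQ}.
\]
\end{theorem}

\begin{proof}
For each of these primes put $Z_\fp=(\phi_\fp^{-1}Z)^q$. This set has $D$ distinct elements, all of height $qh$. Comparing heights, we see that $Z$ and the $Z_\fp$ are pairwise disjoint. Lemma~\ref{lem:res}(c), applied to $\phi_\fp^{-1}Z$, and \eqref{eq:mass} give $\langle Z,Z_\fp\rangle\ge D\ell$.

Give $Z$ weight $R$ and each $Z_\fp$ weight $1$. Lemma~\ref{lem:det} yields
\[
R^3\ell\le R^2\log(2DR^2)+D(R+R^2)(R+R^2Q)h\le\tfrac14R^3\ell+4DR^4Qh .
\]
Hence $h\ge3\ell/(16DRQ)$.
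\end{proof}

\section{A ramified analogue}

We recall some facts on ramification groups \cite[Ch.~IV, \S\S1--3 and Ch.~XV, \S2]{Ser79}. Let $\Gamma$ be the Galois group of a finite abelian extension of a $p$-adic field whose residue field has $q$ elements. Let $\Gamma_k$ and $\Gamma^t$ be the lower and upper filtrations. Then $\Gamma^t=\Gamma_{\psi(t)}$, where $\psi(t)=\int_0^t(\Gamma^0:\Gamma^u)\,du$. By the Hasse--Arf theorem, the upper filtration jumps only at integers. For each integer $n\ge0$, the reciprocity map sends the $n$-th unit group onto $\Gamma^n$. In particular $|\Gamma^0/\Gamma^1|$ divides $q-1$, and $|\Gamma^n/\Gamma^{n+1}|\le q$ for $n\ge1$.

Part (b) below is \cite[Lemma~3.2]{AZ00} when $K_\fp=\Q_p$. A nontrivial subgroup of this kind at an arbitrary ramified prime appears in \cite{AZ10}. We need to control its order, so we give the proof.

\begin{proposition}\label{prop:ram}
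Let $I\subseteq\Gal(L/K)$ be the inertia group of $\fp$, and let $e=|I|$.
\begin{enumerate}[label=\upshape(\alph*)]
\item For $\tau\in I$ and $v\mid\fp$, we have $\lambda_v(Z,\tau Z)\ge Dt_v/e$.
\item There is a subgroup $H\subseteq I$ with $|H|\ge\min(e,p)$ such that
\[
\lambda_v\big((\tau Z)^q,(\tau'Z)^q\big)\ge Dt_v\qquad\text{for all $\tau,\tau'\in H$ and all $v\mid\fp$.}
\]
\item If $e<p$, then $e$ divides $q-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $L/K$ is abelian, the decomposition group $\Gamma$ and its filtrations are the same for all $v\mid\fp$. Fix $v$, let $\fm$ be the maximal ideal of $\sO$, and let $G\in\sO[X,Y]$ be a $v$-equation of $Z$. We have $\fm^e=\pi\sO$. For $\tau\in I$ we have $\tau G\equiv G$ modulo $\fm$, so (a) follows from Lemma~\ref{lem:res}(a). Part (c) holds because the ramification is then tame.

For (b), we find $k\ge0$ such that $H=\Gamma_k$ has the required order and $q(k+1)\ge e$. If $p\nmid e$, then $e\mid q-1$ and $k=0$ works. Otherwise let $k\ge1$ be the last index with $\Gamma_k\ne1$. Then $H$ is a nontrivial $p$-group. By Hasse--Arf, $k=\psi(n)$ for an integer $n\ge1$, and $\Gamma^u=H$ for $n-1<u\le n$. Hence $k\ge e/|H|$. As $\Gamma^{n+1}=1$, we have $|H|\le q$, and so $qk\ge e$.

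For $\tau\in H$ and $c\in\sO$ we have $\tau c-c\in\fm^{k+1}$. Therefore
\[
(\tau c)^q-c^q\equiv(\tau c-c)^q\equiv0\pmod\pi .
\]
By Lemma~\ref{lem:res}(b), the multisets $(\tau Z)^q$ with $\tau\in H$ have $v$-equations which are all congruent modulo $\pi$. We conclude by Lemma~\ref{lem:res}(a).
\end{proof}

\section{The degree one theorem}

We first show that a congruence at a single prime forces some height, however small the mass of that prime is. Write $q=p^f$ and put $r=\lceil d/f\rceil$.

\begin{lemma}\label{lem:small mass}
Let $x,y$ be nonzero algebraic numbers such that $x/y$ is not a root of unity of $p$-power order. Suppose that $\lambda_v(x,y)\ge t_v$ for all $v\mid\fp$. Then
\[
\max\{h(x),h(y)\}\ge\frac{\log2}{160\,r^3}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=2\max\{h(x),h(y)\}$ and $\ell=(\log2)/r$, so that $\ell\le(\log q)/d$. We must show that $\epsilon\ge\ell/(80r^2)$, so we may assume $\epsilon\le\ell/2$. Put $\xi=x/y$. By considering the cases $|y|_v\ge1$ and $|y|_v<1$, one checks that
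\[
\lambda_v(\xi,1)\ge\lambda_v(x,y)-\big|\log|y|_v\big| .
\]
Since $\sum_vn_v\big|\log|y|_v\big|=2h(y)\le\ell/2$, it follows from \eqref{eq:mass} that
\[
\sum_{v\mid\fp}n_v\lambda_v(\xi,1)\ge\ell/2 .
\]
In particular $\xi$ reduces to $1$ at some place above $p$. A root of unity with this property has $p$-power order, so $\xi$ is not a root of unity. Wherever $\lambda_v(\xi,1)>0$, the number $\xi$ is a unit and $|\xi^i-\xi^j|_v\le|\xi-1|_v$. Hence $\langle\xi^i,\xi^j\rangle\ge\ell/2$ for $i\ne j$.

Apply Lemma~\ref{lem:det} to the $n=20r^2$ points $1,\xi,\dots,\xi^{n-1}$, with weights $1$. This gives
\[
\binom n2\frac\ell2\le\frac n2\log n+n\binom n2h(\xi).
\]
We have
\[
\frac{\log n}{n-1}\le\frac{r\log20}{19r^2}\le\frac\ell4 .
\]
Therefore $\epsilon\ge h(\xi)\ge\ell/(4n)=\ell/(80r^2)$.
\end{proof}

The next lemma is the device of \cite{Hab13,ADZ14} for removing roots of unity, with an exponent which is linear in $d$.

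\begin{lemma}\label{lem:twist}
Let $\alpha\in K^{\ab}$ have positive height. There is $\beta\in K^{\ab}$ with $0<h(\beta)\le3pd\,h(\alpha)$ and the following property: if $\tau\in\Gal(K^{\ab}/K)$ and $\tau\beta/\beta$ is a root of unity of $p$-power order, then $\tau\beta=\beta$.
\end{lemma}

\begin{proof}
The image of the cyclotomic character $\Gal(K^{\ab}/K)\to\Z_p^\times$ has index $m\le d$. It therefore contains $(1+2p\Z_p)^m=1+2pm\Z_p$. Choose $\sigma$ which acts on all $p$-power roots of unity by raising to the power $a=1+2pm$, and put $\beta=\sigma\alpha/\alpha^a$. Then
\[
0<(a-1)h(\alpha)\le h(\beta)\le(a+1)h(\alpha)\le3pd\,h(\alpha).
\]
Suppose that $\zeta=\tau\beta/\beta$ has $p$-power order, and put $\eta=\tau\alpha/\alpha$. As $\sigma$ and $\tau$ commute, $\zeta=\sigma\eta/\eta^a$. Thus $h(\eta)=a\,h(\eta)$, and $\eta$ is a root of unity. By the choice of $\sigma$, the order of $\sigma\eta/\eta^a$ is prime to $p$. Hence $\zeta=1$.
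\end{proof}

\begin{proposition}\label{prop:one}
Let $\alpha\in K^{\ab}$ have positive height, and let $\fp$ be any prime of $K$. Then
\[
h(\alpha)\ge\frac1{700\,p\,q\,d\,r^3}\ge\frac1{700\,q^2d^4}.
\]
\end{proposition}

\begin{proof}
Take $\beta$ as in Lemma~\ref{lem:twist}, and put $L=K(\beta)$ and $Z=\{\beta\}$.

If $\fp$ is unramified in $L$, put $x=\beta^q$ and $y=\phi\beta$. These have different heights, so $x/y$ is not a root of unity.

If $\fp$ is ramified, choose $\tau\ne1$ in the group $H$ of Proposition~\ref{prop:ram}, and put $x=(\tau\beta)^q$ and $y=\beta^q$. Since $\beta$ generates $L$, we have $\tau\beta\ne\beta$. So $\tau\beta/\beta$ is not a root of unity of $p$-power order, and neither is $x/y$.

In both cases $\lambda_v(x,y)\ge t_v$ for all $v\mid\fp$, by Lemma~\ref{lem:res}(c) or Proposition~\ref{prop:ram}(b). Lemma~\ref{lem:small mass} gives
\[
3pqd\,h(\alpha)\ge q\,h(\beta)\ge\frac{\log2}{160\,r^3},
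\]
and $480/\log2<700$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\fp$ above $2$. From $(f-1)(d-f)\ge0$ we get $r\le d-f+1$. Also $r^3\le2^{r+2}$ for every positive integer $r$. Hence $qr^3\le2^{d+3}$, and Proposition~\ref{prop:one} gives $h(\alpha)\ge1/(1400\,d\,2^{d+3})\ge2^{-d-14}/d$.
\end{proof}

\section{The uniform theorem}

We first deal with disjointness.

\begin{notation}
Let $\alpha$ and $D$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item $Z$ is the set of the $D$ conjugates of $\alpha$ over $K^{\ab}$.
\item $L\subseteq K^{\ab}$ is the field generated over $K$ by the coefficients of $P_Z$.
\item We call $\alpha$ \emph{normalized} if $\prod_{x\in Z}x=1$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:normalize}
Either $D\,h(\alpha)\ge2^{-d-14}/d$, or there is a normalized number with the same height and the same degree over $K^{\ab}$ as $\alpha$.
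\end{lemma}

\begin{proof}
The product $\nu=\prod_{x\in Z}x$ lies in $K^{\ab}$ and has height at most $D\,h(\alpha)$. If $\nu$ is not a root of unity, apply Theorem~\ref{thm:main}(b) to it. Otherwise choose $\zeta$ with $\zeta^D=\nu^{-1}$. Then $\zeta\in K^{\ab}$, and $\zeta\alpha$ is normalized.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $\alpha$ be normalized, and let $n\ge1$ be prime to $D$. Then the multisets $(\tau Z)^n$, for $\tau\in\Gal(L/K)$, have no repeated elements and are pairwise disjoint.
\end{lemma}

\begin{proof}
Each polynomial $\tau P_Z$ is irreducible over $K^{\ab}$. So each $\tau Z$ is a single orbit under $\Gal(\overline\Q/K^{\ab})$, and the product of its elements is $1$.

Suppose that $x^n=y^n$ with $x\in\tau Z$ and $y\in\tau'Z$. Then $\zeta=x/y$ is a root of unity, so it lies in $K^{\ab}$. The orbits $\tau Z$ and $\zeta\cdot\tau'Z$ meet, and hence coincide. Taking products gives $\zeta^D=1$. Since also $\zeta^n=1$, we get $\zeta=1$. Thus $x=y$ and $\tau P_Z=\tau'P_Z$. By the definition of $L$, this forces $\tau=\tau'$.
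\end{proof}

We can now combine the three graphs. The parameter $E$ below is there for the appendix. In the main text we take $E=R$, which makes condition (iii) empty.

\begin{theorem}\label{thm:graphs}
Let $\alpha$ be normalized. Let $R\ge2$ and $1\le E\le R$ be integers, and let $\ell,Q>0$ with
\begin{equation}\label{eq:threshold}
R\ell\ge4\log(5DR^4).
\end{equation}
Suppose that $K$ has $5R^2E$ primes $\fp$, with distinct residue characteristics, such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $p\ge R$ and $p\nmid D$;
\item $d\ell\le\log q\le\log Q$;
\item $q-1$ has no divisor strictly between $E$ and $R$.
\end{enumerate}
Then $h(\alpha)\ge\ell/(8DRQ)$.
\end{theorem}

\begin{proof}
Put $h=h(\alpha)$. For each of the given primes, let $I_\fp\subseteq\Gal(L/K)$ be its inertia group and let $e_\fp=|I_\fp|$. In each use of Lemma~\ref{lem:det} below we have $W\le5R^4$, so that $\log(DW)\le R\ell/4$.

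\smallskip
\emph{Case 1: some $e_\fp$ is at least $R$.} The group $H$ of Proposition~\ref{prop:ram} then has at least $R$ elements. Choose $R$ of the sets $(\tau Z)^q$ with $\tau\in H$, and give them weight $1$. They are disjoint by Lemma~\ref{lem:disjoint}. The pairing of any two of them is at least $D\ell$, by Proposition~\ref{prop:ram}(b) and \eqref{eq:mass}. Hence
\[
\frac{R^2\ell}4\le\binom R2\ell\le\frac{R^2\ell}8+DR^2Qh ,
\]
which gives $h\ge\ell/(8DQ)$.

\smallskip
\emph{Case 2: at least $R^2$ of the primes are unramified.} Apply Theorem~\ref{thm:star}. Its injectivity hypothesis holds by Lemma~\ref{lem:disjoint}.

\smallskip
\emph{Case 3: neither of the above.} Then $e_\fp<R\le p$ for every given prime. Proposition~\ref{prop:ram}(c) and (iii) imply $e_\fp\le E$. So we can choose a set $\mathcal P$ of exactly $4R^2E$ of the primes with $2\le e_\fp\le E$. For $\tau\ne1$ put
\[
m_\tau=\sum_{\fp\in\mathcal P,\ \tau\in I_\fp}\lfloor E/e_\fp\rfloor,\qquad\text{and let}\qquad S=\sum_{\tau\ne1}m_\tau^2 .
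\]
For $2\le e\le E$ we have $E/4\le(e-1)\lfloor E/e\rfloor\le E$. Therefore
\[
R^2E^2\le\sum_{\tau\ne1}m_\tau\le4R^2E^2,\qquad\text{and in particular}\qquad S\ge R^2E^2 .
\]
Distinct primes of $K$ lie below distinct places, so their contributions to the pairing add up. By Proposition~\ref{prop:ram}(a),
\[
\frac1D\langle Z,\tau Z\rangle\ge\sum_{\fp\in\mathcal P,\ \tau\in I_\fp}\frac\ell{e_\fp}\ge\frac{\ell\,m_\tau}E .
\]

Give $Z$ weight $RE$, and give $\tau Z$ weight $m_\tau$ whenever $m_\tau>0$. These sets are disjoint by Lemma~\ref{lem:disjoint}, and $W\le5R^2E^2$. In Lemma~\ref{lem:det}, keep only the pairs which contain $Z$. We obtain
\[
R\ell S\le\frac12(R^2E^2+S)\frac{R\ell}4+25DR^4E^4h\le\frac{R\ell S}4+25DR^4E^4h .
\]
It follows that $h\ge3\ell/(100DRE^2)$. There are at least $5R^2E$ rational primes up to $Q$, so $Q\ge5E^2$. Hence $h\ge\ell/(8DRQ)$.
\end{proof}

It remains to choose the primes. We may take any prime of $K$ above each suitable rational prime.

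\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $t=d\log3D$ and $T=200\,dt$. Since $2^{-d-14}/d\ge T^{-3d-1}$, Lemma~\ref{lem:normalize} allows us to assume that $\alpha$ is normalized.

Let $R$ be the least integer with $R\ge32d$ and $R\log R\ge12t$. Then $R\le32t$. Put $E=R$ and $\ell=(\log R)/d$. We have
\[
\tfrac12R\ell\ge16\log R\qquad\text{and}\qquad\tfrac12R\ell\ge6\log3D\ge4\log5D,
\]
so \eqref{eq:threshold} holds.

At most $R+\log D/\log R\le2R$ rational primes violate (i). Hence $5R^3$ of the first $6R^3$ primes satisfy it. The $n$-th prime is at most $2n\log n$ for $n\ge6$ \cite{RS62}, so these primes are at most $48R^3\log R$. We claim that
\[
48R^3\log R\le T^3 .
\]
If $R=32d$, then $\log R\le4d$, and the left side is at most $192\cdot32^3d^4\le T^3$. If $R>32d$, then minimality gives $R\log R\le2(R-1)\log(R-1)<24t$, and the left side is at most $48(24t)^3\le T^3$.

Choose one prime of $K$ above each of these $5R^3$ rational primes. Their norms lie between $R$ and $Q=T^{3d}$, so (ii) holds. Finally, $8R/\ell\le3dR\le T$. Theorem~\ref{thm:graphs} gives $h(\alpha)\ge D^{-1}T^{-3d-1}$.
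\end{proof}

\appendix

\section{Below the exponent four}

In this appendix we take $K=\Q$ and prove Theorem~\ref{thm:main}(c), by applying Theorem~\ref{thm:graphs} with $E$ a power of $R$ smaller than one.

\subsection{Shifted primes with a gap in their divisors}

We use two standard results.

\head{The linear sieve.}
Let $\sB$ be a finite set of integers, and let $\sB_m$ be the set of its elements divisible by $m$. Let $S(\sB,z)$ be the number of its elements with no odd prime factor less than $z$. Put
\[
V(z)=\prod_{2<p<z}\Big(1-\frac1{p-1}\Big).
\]
By Mertens' theorem, $V(z)\sim c_0/\log z$ for some $c_0>0$. Let $Y>0$, and suppose that $s=\log y/\log z$ lies in $[2,3]$. The linear sieve \cite{Iwa80}, \cite[Ch.~11--12]{FI10} states that
\begin{equation}\label{eq:sieve}
YV(z)\Big(\frac{2e^\gamma\log(s-1)}s-o(1)\Big)-\mathcal E\ \le\ S(\sB,z)\ \le\ YV(z)\Big(\frac{2e^\gamma}s+o(1)\Big)+\mathcal E .
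\end{equation}
Here $\gamma$ is Euler's constant, and $o(1)$ tends to $0$ as $y\to\infty$, uniformly in the other data. The error $\mathcal E$ is the sum of $\big||\sB_m|-Y/\varphi(m)\big|$ over the odd squarefree $m<y$ whose prime factors are all less than $z$.

\head{The Bombieri--Vinogradov theorem.}
There is a constant $B$ such that, for $y=x^{1/2}(\log x)^{-B}$,
\begin{equation}\label{eq:BV}
\sum_{k\le4y}\ \max_{(a,k)=1}\Big|\#\{p\le x:p\equiv a\bmod k\}-\frac{\operatorname{li}x}{\varphi(k)}\Big|\ll\frac x{(\log x)^3}.
\end{equation}
See \cite[Ch.~28]{Dav00}.

\begin{proposition}\label{prop:gap}
For large $x$, there are $\gg x/(\log x)^2$ primes $p\le x$ such that every divisor of $p-1$ is at most $2x^{9/31}$ or at least $x^{11/31}$.
\end{proposition}

\begin{proof}
Put
\[
\sA=\{(p-1)/2:\ p\le x,\ p\equiv3\bmod4\},\qquad z=x^{11/62},\qquad J=[x^{9/31},x^{11/31}].
\]
Suppose that $n\in\sA$ has no prime factor less than $z$ and none in $J$. Then each divisor of $n$ is $1$, or a prime outside $J$, or at least $z^2=x^{11/31}$. So the prime $2n+1$ has the required property. The elements of $\sA$ are odd, so the number of such $n$ is at least
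\begin{equation}\label{eq:count}
S(\sA,z)-\sum_{w\in J\text{ prime}}S(\sA_w,z).
\end{equation}

Let $y$ be as in \eqref{eq:BV}, and put $X=\frac12\operatorname{li}x$ and $\kappa=2e^\gamma c_0X/\log x$. Note that $\kappa\asymp x/(\log x)^2$. For odd $m$, the set $\sA_m$ corresponds to the primes in one reduced class modulo $4m$, and the expected size in \eqref{eq:BV} is $X/\varphi(m)$.

Apply the lower bound in \eqref{eq:sieve} to $\sA$, with $Y=X$. Here $s\to31/11$, and $\mathcal E=o(\kappa)$ by \eqref{eq:BV}. We get
\[
S(\sA,z)\ge\Big(2\log\frac{20}{11}-o(1)\Big)\kappa .
\]

Now let $w=x^u\in J$ be prime, and put $z_w=(y/w)^{1/2}$. Then $z_w\le z<w$. Apply the upper bound in \eqref{eq:sieve} to $\sA_w$, with $Y=X/(w-1)$ and with $y/w$ and $z_w$ in place of $y$ and $z$. Here $s=2$, so
\[
S(\sA_w,z)\le S(\sA_w,z_w)\le\frac{(1+o(1))\,\kappa}{(w-1)(\frac12-u)}+\mathcal E_w .
\]
The moduli which occur in $\mathcal E_w$ have the form $4wm\le4y$, and $w$ is their largest prime factor. So no modulus occurs for two values of $w$, and $\sum_w\mathcal E_w=o(\kappa)$ by \eqref{eq:BV}. By Mertens' theorem and partial summation, the sum in \eqref{eq:count} is at most
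\[
(1+o(1))\,\kappa\int_{9/31}^{11/31}\frac{du}{u(\frac12-u)}=\Big(2\log\frac{143}{81}+o(1)\Big)\kappa .
\]
Since $20\cdot81=1620>1573=11\cdot143$, the quantity \eqref{eq:count} is $\gg\kappa$.
\end{proof}

\subsection{From shifted primes to heights}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemma~\ref{lem:normalize} we may assume that $\alpha$ is normalized. Let $C$ be a large absolute constant, and put
\[
R=\lceil C\log3D\rceil,\qquad\ell=\log R,\qquad Q=R^{2.82},\qquad E=\lfloor2Q^{9/31}\rfloor .
\]
Then \eqref{eq:threshold} holds. We have $E\le2R^{0.819}\le R$. Since $2.82>31/11$, we also have $Q^{11/31}\ge R$.

By Proposition~\ref{prop:gap} with $x=Q$, there are $\gg R^{2.82}/(\log R)^2$ primes $p\le Q$ which satisfy condition (iii) of Theorem~\ref{thm:graphs}. All but at most $2R$ of them satisfy (i) and (ii) as well. We need only $5R^2E\le10R^{2.819}$ such primes, so there are enough once $C$ is large. Therefore
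\[
h(\alpha)\ge\frac{\log R}{8DR^{3.82}}\ge\frac{c}{D(\log3D)^{3.82}}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:safe}
It is conjectured that there are $x^{1-o(1)}$ primes $p\le x$ for which $(p-1)/2$ is prime. If so, one can take $E=2$ and $Q=R^{2+\varepsilon}$ above, and the exponent $3.82$ becomes $3+\varepsilon$ for every $\varepsilon>0$.
\end{remark}

\end{document}
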